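# Extended Floquet Bands and Mobility Edges above the Aubry–André Transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ray, Ghosh and Sinha (arXiv:1709.04018) found numerically that two periodic drives can delocalize the Aubry–André (AA) insulator. We prove that both do so on the infinite lattice, for the same waveforms and the same golden-mean potential, when the potential strength $\lambda$ is slightly above its critical value 2. For a nonresonant drive, the sign of one analytic function of the quasienergy decides between pure point and purely absolutely continuous Floquet spectrum. We compute this function to leading order. When the potential is modulated with amplitude $\epsilon$ and short period $T$, an extended band survives up to $\lambda-2\simeq0.0069\,(\epsilon T)^4$, with mobility edges in closed form. A sinusoidal gauge field of amplitude $\Delta$ shifts the transition at order $\Delta^2$. For frequencies $3.7\le\omega\le4.1$ it delocalizes the band centre, opposite to the high-frequency prediction. For incommensurabilities near $1/3$ or $2/3$ we also prove that the dependence on frequency is re-entrant.

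*Introduction:* Periodic driving can destroy localization in a quasiperiodic lattice, as the cold-atom experiment of Bordia *et al.* showed [1]. Ray, Ghosh and Sinha [2] studied the effect for a single particle, using two drives. Modulating the potential delocalized the Floquet states above a threshold amplitude. Modulating the hopping phase produced an extended band with a mobility edge, in a window of frequencies. Their evidence came from finite lattices and from a classical analogue.

Later numerical work mapped the first model in more detail [3] and found mobility edges and multifractal states for related drives [4]. It also indicated that the extended states are ballistic and not ergodic [5]. Analytical phase boundaries are known in the leading high-frequency approximation, where a Bessel function renormalizes the couplings [6]. For a gauge field this approximation only strengthens localization, and experiments show departures from it at lower frequency [7]. We know of no proof that either drive of Ref. [2] produces extended states for $\lambda>2$, where the static chain is localized [8].

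Here we give such a proof for both drives and locate the transition. We reduce the Floquet problem exactly to a scalar Schrödinger equation, to which the theorems of Avila [9] and of Han and Schlag [10] apply. Related reductions of static long-range operators appear in Ref. [11], and mobility edges caused by static duality breaking are discussed in Ref. [12]. Our proof of absolute continuity adapts the duality and bounded-solution arguments of Ref. [13]. The calculation for the gauge field uses the idea behind the chiral gauge of Ref. [14].

We set $\hbar$ and the hopping to one. On $\ell^2(\mathbb Z)$ let $(S\psi)_n=\psi_{n-1}$, and let $Z$ be multiplication by $e^{2\pi i(\theta+\beta n)}$. After the sign change $\psi_n\to(-1)^n\psi_n$, the static Hamiltonian is
$$K+\Lambda V,\qquad K=S+S^{-1},\quad V=Z+Z^{-1},\quad \Lambda=\lambda/2. \tag{1}$$
We write $H_*=K+V$ for the critical Hamiltonian, $\Sigma$ for its spectrum, and $s_k=\sin k\pi\beta$. We assume $\mathrm{dist}(k\beta,\mathbb Z)\ge c_0/(k\log^{p}k)$ for all $k\ge2$, with some $c_0>0$ and $p>1$. This holds for the golden mean $(\sqrt5-1)/2$ and for almost every $\beta$.

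The drive has period $T=2\pi/\omega$, and quasienergy $E$ corresponds to the point $e^{-iET}$ in the spectrum of the Floquet operator. A compact set $\Sigma_0\subset\Sigma$ is *nonresonant with margin* $d>0$ if
$$\mathrm{dist}(\Sigma_0+k\omega,\Sigma)\ge d\quad\text{for all integers }k\ne0. \tag{2}$$
The following criterion holds for both models defined below. All proofs are in the Supplemental Material.

**Theorem 1.** *Assume (2). There are $\delta_0>0$ and a neighbourhood $\mathcal J$ of $\Sigma_0$, with sizes depending only on $\beta$ and $d$, such that the following holds. If $|\lambda-2|$ and the drive strength ($\epsilon T$ in Model I, $\Delta$ in Model II) are below $\delta_0$, there is a real-analytic function $\ell$ on $\mathcal J$ for which, for almost every $\theta$:*

1. *Where $\ell>0$, the spectrum is pure point. The Floquet states decay exponentially, and the Lyapunov exponent is $\ell(E)$.*
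2. *Where $\ell<0$, the spectrum is purely absolutely continuous and is carried by quasiperiodic Bloch waves.*
3. *Isolated zeros of $\ell$ carry no spectral weight.*

Without a drive, $\ell=\log(\lambda/2)$. In case 2, wave packets spread ballistically on time average, by the Guarneri bound [15].

*Model I:* The potential is modulated,
$$H(t)=K+\Lambda\,[1+\epsilon f(\omega t)]\,V, \tag{3}$$
where $0<\epsilon\le1$ and $f=\pm1$ is the symmetric square wave of Ref. [2]. For $\omega\ge10$ we may take $\Sigma_0=\Sigma$, so that Theorem 1 describes the entire Floquet spectrum.

**Theorem 2.** *As $T\to0$ and $\lambda\to2$, uniformly in $\epsilon$ and $E\in\mathcal J$,*
$$\ell(E)=\log\frac\lambda2-\frac{s_1^3s_3}{360}\,(\epsilon T)^4\,(E^2-4s_1^2)+O\big((\epsilon T)^2|\lambda-2|+\epsilon^4T^5\big). \tag{4}$$
*At any fixed nonresonant frequency, $\ell=\log(\lambda/2)+O(\epsilon^2|\lambda-2|+\epsilon^4)$ as $\epsilon\to0$.*

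The set $\Sigma$ contains $0$ and also points with $E^2\ge4>4s_1^2$. The correction in (4) therefore takes both signs on the spectrum. For every admissible $\beta$, the drive creates coexisting extended and localized states in a range of $\lambda>2$.

For the golden mean, $s_3<0$ and the extended states lie at the centre. Put
$$\lambda=2+\xi(\epsilon T)^4,\qquad \xi_c=|s_1^5s_3|/45\simeq0.0069 .$$
For fixed $0\le\xi<\xi_c$ and small $T$, the spectrum is absolutely continuous for $|E|<E_c$ and pure point for $|E|>E_c$, where
$$E_c=2|s_1|\sqrt{1-\xi/\xi_c}+o(1). \tag{5}$$
Both parts are nonempty, although $E_c$ itself may lie in a gap. For fixed $\xi>\xi_c$ and small $T$, all Floquet states are localized.

The onset of delocalization is thus $\epsilon T\simeq[(\lambda-2)/\xi_c]^{1/4}$. This amplitude is much larger than the low-frequency threshold $1-2/\lambda$ proposed in Ref. [2]. The quarter power arises because Aubry duality cancels the second order exactly.

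*Model II:* The hopping carries a time-dependent phase,
$$H(t)=e^{i\Delta\sin\omega t}S+e^{-i\Delta\sin\omega t}S^{-1}+\Lambda V. \tag{6}$$

**Theorem 3.** *At a fixed nonresonant frequency,*
$$\ell(E)=\log\frac\lambda2+\Delta^2c(E,\omega)+O(\Delta^4+\Delta^2|\lambda-2|), \tag{7}$$
*with $c$ real-analytic. If $\omega^2>N:=\max\{8+8|\cos\pi\beta|,\ 4+4\sqrt{1+s_1^2}\}$, then*
$$4c(0,\omega)=1-16s_1x_1, \tag{8}$$
*where $(x_r)_{r\ge1}$ is the unique bounded solution, with $x_0=0$, of*
$$(\omega^2-8s_{2r}^2)x_r-4s_{2r}(s_{2r+1}x_{r+1}+s_{2r-1}x_{r-1})=(-1)^{r+1}s_r. \tag{9}$$
*Moreover:*

*(a) For the golden mean and $3.7\le\omega\le4.1$, $c(0,\omega)<-1/80$. Hence, for small $\Delta$ and $2\le\lambda\le2+\Delta^2/40$, the spectrum near $E=0$ is nonempty and purely absolutely continuous.*

*(b) For all but finitely many frequencies in (a), there is an interval of $\xi>0$ for which, at $\lambda=2+\xi\Delta^2$ and small $\Delta$, absolutely continuous and pure point spectrum coexist.*

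*(c) For the golden mean and $\omega\ge4.5$, $c(0,\omega)>0$, so the drive localizes the band centre.*

*(d) For every admissible $\beta$ sufficiently close to $1/3$ or $2/3$, $c(0,\omega)$ is positive at $\omega=1.7$, negative at $\omega=3.5$, and positive at $\omega=5$.*

For large $\omega$, Eq. (8) gives $4c=1-16s_1^2/\omega^2+\cdots$. The first term is the Bessel reduction of the hopping. The second comes from the oscillation of the particle, which averages the potential. Part (a) shows that the finite-frequency terms overcome the Bessel term.

In (d), take $\lambda=2+\xi\Delta^2$ with $\xi>0$ and then $\Delta$ small. The band centre is localized, extended, and localized again as the frequency rises. This is non-monotonic behaviour of the kind reported in Ref. [2].

*Conclusion:* Both drives produce extended Floquet states from the localized AA chain in the thermodynamic limit, and Eqs. (4), (8) and (9) locate the transition. In this regime the extended states are Bloch waves, and there is no singular continuous band between them and the localized states.

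The results concern $\lambda$ near 2 and nonresonant drives, and we have not made $\delta_0$ explicit. They do not reach the value $\lambda=3$ simulated in Ref. [2], the low-frequency threshold, or the interacting chain. For the golden mean we have proved only the high-frequency side of the re-entrance.

---

## SUPPLEMENTAL MATERIAL

We first reduce the Floquet problem to a scalar equation. We then prove Theorem 1 and expand $\ell$ for each model.

## A. Reduction of the Floquet problem

*Results used.* For a real-analytic potential $v$, let $L(y)$ be the Lyapunov exponent of
$$u_{n+1}+u_{n-1}+v(\theta+\beta n)u_n=0$$
at $\operatorname{Im}\theta=y/2\pi$.

- **(F1)** $\Sigma$ has no isolated points and contains $0$. For $v=2\cos2\pi\theta-E$ with $E\in\Sigma$, one has $L(0)=0$ [16].
- **(F2)** [9] $L$ is even, convex and piecewise linear with integer slopes. Where $L>0$, the cocycle is uniformly hyperbolic exactly when $L$ is locally affine. For $v=2\cos2\pi\theta-E$, one has $L(y)=\max(L(0),|y|)$.
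- **(F3)** [10] There is a full-measure set of phases, depending only on $\beta$, with the following property. If $v$ is even, $L(0)>0$ and $L'(0^+)=1$, then every solution with $|u_n|\le C(1+|n|)$ decays exponentially. This is the form in which the localization theorem of Ref. [10] is proved.

Since the site average of $H_*^2$ is 4, $\Sigma$ also contains a point with $|E|\ge2$.

*The operator algebra.* Put $\gamma=\pi\beta$ and $W_{a,m}=e^{-i\gamma am}Z^aS^m$. Then
$$W_{a,m}W_{a',m'}=e^{i\gamma(am'-ma')}W_{a+a',m+m'} .$$
For $B=\sum b_{a,m}W_{a,m}$ let $\tau(B)=b_{0,0}$. This is a trace, equal to the phase average of the diagonal matrix element. For subadditive $p(a,m)$, let $\mathcal A[p]$ be the Banach algebra with norm $\sum|b_{a,m}|e^{p(a,m)}$.

Aubry duality is the automorphism $\mathcal DW_{a,m}=W_{m,-a}$. It exchanges $K$ and $V$, and $\mathcal D^2$ is parity. Complex conjugation is the antilinear automorphism $\mathcal CW_{a,m}=W_{-a,m}$.

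The operator $P_*=H_*-E$ has the formal inverses
$$G=\sum_{k\ge0}[-S(V-E+S)]^kS,\qquad G'=\mathcal D^2G,\qquad \hat G=\mathcal DG. \tag{10}$$
They contain only positive powers of $S$, negative powers of $S$, and positive powers of $Z$, respectively.

The coefficient of $S^m$ in $G$ is an entry of a transfer matrix of length $m-1$. By (F1), unique ergodicity and compactness, for each $\eta>0$ there is a complex neighbourhood of $\Sigma$ on which the coefficients of $G$ obey
$$|g_{a,m}|\le C_\eta e^{\eta m},\qquad g_{a,m}=0\ \text{ unless }|a|<m. \tag{11}$$
The extreme coefficients are $g_{\pm k,k+1}=(-1)^k$.

*Elimination of the harmonics.* In Model I, shift the time origin so that $f$ is even. Let $F$ be its odd primitive, and put $\kappa=\epsilon\Lambda/\omega$. The periodic diagonal gauge transformation $e^{-i\kappa F(\omega t)V}$ turns (3) into
$$H(t)=\Lambda V+e^{i\kappa F(\omega t)V}Ke^{-i\kappa F(\omega t)V}. \tag{12}$$
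We use this form from now on. In both models $\mathbb W(t)=H(t)-H_*$ is small in $\mathcal A[|a|+|m|]$. Let $\delta$ be the supremum of its norm.

Let $\mathbb K=-i\partial_t+H(t)$ act on $T$-periodic, $\ell^2$-valued functions. Its spectrum and spectral types are those of the Floquet operator, written in terms of quasienergy [17]. Its spectrum is within Hausdorff distance $\delta$ of $\Sigma+\omega\mathbb Z$.

Let $\Pi$ be the time average and $\mathbb K^\perp=\Pi^\perp\mathbb K\Pi^\perp$. The Schur complement
$$P(z)=H_*-z+\Pi\mathbb W\Pi-\Pi\mathbb W\Pi^\perp(\mathbb K^\perp-z)^{-1}\Pi^\perp\mathbb W\Pi \tag{13}$$
satisfies $\Pi(\mathbb K-z)^{-1}\Pi=P(z)^{-1}$.

Choose $\sigma\le1/2$ so that the deformations $Z\to e^yZ$, $S\to e^gS$, with $|y|,|g|\le2\sigma$, change $H_*$ by at most $d/4$ in operator norm. By (2) and a Neumann series, the deformed $(\mathbb K^\perp-z)^{-1}$ is bounded by $4/d$ whenever $\delta\le d/4$ and $\mathrm{dist}(z,\Sigma_0)\le d/4$. Cauchy estimates then give two conclusions:

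- $(\mathbb K^\perp-z)^{-1}$ decays exponentially in the site index.
- $P-P_*$ is analytic in $z$ and is $O(\delta)$ in $\mathcal A[\sigma(|a|+|m|)]$.

Take $\eta=\sigma/16$ in (11), and take $\mathcal J$ small enough for all these bounds to hold.

In both models $\mathcal CH(t)=H(-t)$, and $\mathcal D^2H(t)$ equals $H(t)$ or $H(t+T/2)$. Hence, for real $E$,
$$\mathcal CP=P,\qquad \mathcal D^2P=P. \tag{14}$$
We define
$$\ell(E)=\tau\log(\hat GP)-\tau\log(GP). \tag{15}$$
The arguments are $1+O(\delta)$ in $\mathcal A[-ya]$ and $\mathcal A[-ym]$ respectively, for $\sigma/8\le y\le\sigma/4$. The logarithms are therefore convergent power series, and their traces do not depend on $y$.

Thus $\ell$ is analytic, and it is real by (14). Replacing $P$ by $\mathcal DP$ preserves (14) and changes $\ell$ to $-\ell$. Without a drive, the two terms in (15) are $\log\Lambda$ and $0$.

**Lemma 1.** *For real $E\in\mathcal J$ and small $\delta$,*
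$$P=B\,Q\,e^{-h},\qquad Q=K+v ,$$
*where $v$ and $h$ are even real-analytic functions of $\theta+\beta n$. The elements $B-1$, $h$ and $Q-P_*$ depend continuously on $E$ and are $O(\delta)$ in $\mathcal A[\sigma(|a|+|m|)/3]$.*

*Proof.* Work in $\mathcal B=\mathcal A[\sigma|m|+\sigma|a|/2]$. We first show that each $X\in\mathcal B$ has a unique, bounded decomposition
$$X=CP_*+\rho\,(S-S^{-1})+w, \tag{16}$$
with $C\in\mathcal B$ and with $\rho,w$ diagonal.

Split $X=X_++X_-$ into powers $m\ge1$ and $m\le0$. Let $C_+$ be the part of $X_+G'$ with $m\ge0$. Let $C_-$ be the part of $X_-G$ with $m\le0$. By (11), $G'\in\mathcal A[\sigma m+\sigma|a|/2]$ and $G\in\mathcal A[-\sigma m+\sigma|a|/2]$, so both $C_\pm$ are bounded in $\mathcal B$.

In the identity
$$X_+-C_+P_*=(X_+G'-C_+)P_* ,$$
the left side has $m\ge-1$ and the right side has $m\le0$. Similarly, $X_--C_-P_*$ has only $m=0,1$. The total remainder therefore has $|m|\le1$. Its part proportional to $S+S^{-1}$ is absorbed by adding a diagonal term to $C_++C_-$. This gives (16).

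If $X=0$ in (16), multiplication by $G'$ and by $G$ shows that $C$ is diagonal. Comparing the coefficients of $S^{\pm1}$ then gives $C=\rho=w=0$. So the decomposition is unique.

The inverse function theorem now gives a unique small solution of
$$P=(1+C)\,[P_*+\rho(S-S^{-1})+w].$$
By uniqueness and (14), $\rho$ is real and odd, and $w$ is real and even. The Diophantine condition lets us solve
$$h(\theta+\beta)-h(\theta-\beta)=\log\frac{1+\rho(\theta)}{1-\rho(\theta)}$$
by Fourier series in a slightly narrower strip. The solution $h$ is real, even and $O(\delta)$.

Multiply the bracket on the right by $e^h$. Both hopping coefficients become the even function $(1+\rho(\theta))e^{h(\theta-\beta)}$. Moving this factor into $B$ proves the lemma. ∎

**Lemma 2.** *The equation $Qu=0$ has $L(y)=y+\ell$ for $\sigma/8\le y\le\sigma/4$. If $\ell>0$ and the equation has a nonzero polynomially bounded solution, then $L(0)=\ell$ and $L'(0^+)=1$.*

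*Proof.* The functional $\tau\log$ is additive on products of elements near 1, and is invariant under conjugation. Hence $B$ and $e^{-h}$ contribute equally to the two terms in (15). Also $\tau\log(GQ)=0$, because $GQ-1$ contains only positive powers of $S$. Therefore $\ell=\tau\log(\hat GQ)$.

Put $Q_s=P_*+s(Q-P_*)$ for $0\le s\le1$. By (F2), at height $y$ the cocycle of $Q_0$ is uniformly hyperbolic with exponent $y$. The cocycles of $Q_s$ remain uniformly hyperbolic for small $\delta$.

For such cocycles, the derivative of the Lyapunov exponent is the real part of the averaged diagonal Green function times the variation of the potential. Thus
$$\frac{dL}{ds}=\operatorname{Re}\tau\big(Q_s^{-1}\,\partial_sQ_s\big)=\frac{d}{ds}\operatorname{Re}\tau\log(\hat GQ_s).$$
Integration proves the first claim.

Convexity now gives $L(0)\ge\ell$ and $L'(0^+)\le1$. A polynomially bounded solution excludes uniform hyperbolicity on the real axis. If $\ell>0$, (F2) forces $L'(0^+)=1$, and so $L(0)=\ell$. ∎

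## B. Spectral properties of the Floquet operator

This section proves Theorem 1.

*Localized states.* The operator $(1+|n|)^{-1}(\mathbb K-i)^{-1}$ is Hilbert–Schmidt. Hence spectrally almost every $E$ has a nonzero generalized eigenfunction $\Psi$ with $(1+|n|)^{-1}\Psi\in L^2$.

For $E\in\mathcal J$, put $u=\Pi\Psi$. The exponential decay of the eliminated resolvent gives
$$\Pi^\perp\Psi=-(\mathbb K^\perp-E)^{-1}\Pi^\perp\mathbb Wu,\qquad P(E)u=0 .$$
In particular $u\neq0$. By Lemma 1, $e^{-h}u$ solves the Schrödinger equation for $Q$ and grows at most linearly.

If $\ell(E)>0$, Lemma 2 and (F3) show that $u$ decays exponentially, and then so does $\Psi$. The set of phases in (F3) does not depend on $v$, and therefore does not depend on $E$. This proves part 1.

*Extended states.* Since $\mathbb K^\perp$ has no spectrum in $\mathcal J$, the time-independent site vectors $\delta_n$ generate the spectral subspace of $\mathcal J$. By covariance it suffices to study the spectral measure $\mu_\theta$ of $\delta_0$. Let $\nu=\int\mu_\theta\,d\theta$.

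Let $\mathcal E$ be the Borel set of $E\in\mathcal J$ at which the transfer matrices of $Q$ are bounded uniformly in length and phase. We show that $\mathcal E$ carries $\nu$ on $\{\ell<0\}$, and that it carries no singular spectrum.

For the first statement, consider the dual drive $\mathcal DH(t)$. Its reduced operator is $\mathcal DP$ and its function is $-\ell$. It has the same measure $\nu$ on $\mathcal J$, because the Stieltjes transform $\tau(P(z)^{-1})$ is invariant under $\mathcal D$.

Apply the proof of part 1 to the dual drive. For almost every dual phase $k$, its spectral measure on $\{\ell<0\}$ is carried by energies at which $(\mathcal DP)\phi=0$ has an exponentially decaying solution. We may assume $2k\notin\mathbb Z+\beta\mathbb Z$. At such an energy,
$$u_n=e^{2\pi ikn}\sum_j\phi_j\,e^{2\pi ij(\theta+\beta n)}$$
solves $Pu=0$ for every $\theta$.

Thus $Q$ has the solution $e^{2\pi ikn}\Phi(\theta+\beta n)$, with $\Phi$ analytic, together with its complex conjugate. Their Wronskian is continuous in $\theta$ and invariant under $\theta\to\theta+\beta$, so it is constant. If it vanished, $\Phi/\overline\Phi$ would be an eigenfunction of this rotation with eigenvalue $e^{-4\pi ik}$, contrary to the choice of $k$.

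The two bounded solutions are therefore uniformly independent, and $E\in\mathcal E$. Hence $\nu(\{\ell<0\}\setminus\mathcal E)=0$. The same holds for $\mu_\theta$ for almost every $\theta$.

For the second statement, fix $E\in\mathcal E$. Put $z=E+i\varepsilon$ and $u=P(z)^{-1}\delta_0$. Then
$$\varepsilon\|u\|_2^2\le\varepsilon\|(\mathbb K-z)^{-1}\delta_0\|^2=\operatorname{Im}u_0\le|u_0| .$$
Moreover,
$$Qe^{-h}u=B^{-1}\delta_0+B^{-1}[P(E)-P(z)]u .$$
The first source term is bounded in $\ell^1$. The second has $\ell^2$ norm at most $C\varepsilon\|u\|_2$. Variation of constants with bounded transfer matrices gives, for $1\le n\le1/\varepsilon$,
$$|u_0|\le C\big(|u_n|+|u_{n+1}|+1+\sqrt\varepsilon\,\|u\|_2\big).$$
Averaging over $n$ yields $|u_0|\le C(1+|u_0|^{1/2})$. The Stieltjes transform $u_0$ thus stays bounded as $\varepsilon\to0$, so the singular part of $\mu_\theta$ gives no weight to $\mathcal E$. This proves part 2.

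Finally, Lemma 1 and constancy of the Wronskian show that eigenvalues in $\mathcal J$ are simple. In a covariant family, a fixed energy is almost surely not an eigenvalue of finite multiplicity. This proves part 3. ∎

## C. Expansion of $\ell$

Define
$$\varphi(B)=\tau(GB)-\tau(\hat GB).$$
Equation (15) gives
$$\ell=-\varphi(P-P_*)+O(\|P-P_*\|^2). \tag{17}$$
From (10) we obtain $\varphi(K)=1$ and
$$\varphi(P_*B)=\varphi(BP_*)=0. \tag{18}$$
For parity-invariant $B$ and real $E$ we also have
$$\varphi(\mathcal DB)=-\varphi(B),\qquad \varphi(\mathcal CB)=\overline{\varphi(B)}. \tag{19}$$

### 1. Model I

The function $\ell$ is analytic in $(\kappa,\Lambda)$. It is also analytic in $1/\omega$ near zero, as one sees by factoring $\omega$ out of $\mathbb K^\perp-z$ in (13). A half-period shift reverses $\kappa$, so
$$\ell=\log\Lambda+\kappa^2\ell_2+\kappa^4\ell_4+O(\kappa^6). \tag{20}$$

*Second order.* Put $\Lambda=1$ and $Y=i[V,K]$, and let $F_k$ be the Fourier coefficients of $F$. Equations (12) and (13) give
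$$P-P_*=\kappa^2\sum_{k\ne0}|F_k|^2\Big\{\tfrac i2[V,Y]-Y(P_*+k\omega)^{-1}Y\Big\}+O(\kappa^4).$$
Since $\mathcal DY=-Y$, the second term in braces is self-dual, and $\varphi$ annihilates it by (19). For the first term, write
$$2[V,Y]=[H_*,Y]+[V-K,Y].$$
The first commutator is annihilated by (18), and the second is self-dual.

Hence $\ell_2=0$ at $\Lambda=1$, for every nonresonant frequency. This proves the last statement of Theorem 2.

*Fourth order.* Up to an error $O(|\Lambda-1|+1/\omega)$, we may evaluate $\ell_4$ at $\Lambda=1$ and $\omega=\infty$. There $P$ is the time average of (12), minus $E$. It is a Jacobi matrix with diagonal $w=V-E$ and hopping
$$j(x)=\overline{\cos(4s_1\kappa F\sin x)} .$$
Here $x$ is the phase at the midpoint of the bond, and the bar denotes a time average. Write
$$j^2=1-\chi\sin^2x+q\chi^2\sin^4x+O(\chi^3),\qquad \chi=16s_1^2\kappa^2\overline{F^2},\qquad q=\frac14+\frac{\overline{F^4}}{12\,(\overline{F^2})^2}.$$
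Let $\langle\cdot\rangle$ denote the average over $x$. The operator $GP$ is triangular with diagonal $j$, so through second order
$$\tau\log(GP)=\langle\log j\rangle=-\frac\chi4+\Big(\frac{3q}{16}-\frac3{32}\Big)\chi^2. \tag{21}$$

For the other trace, expand
$$w^{-1}=Z+EZ^2+(E^2-1)Z^3+\cdots .$$
Then $\hat GP=(1+w^{-1}K)^{-1}(1+R)$, where $R=w^{-1}(P-w)$. The first factor contributes nothing to $\tau\log$.

Give $Z$ degree one and $\chi$ degree two. Every term of $R$ has positive degree. Through order $\chi^2$, only closed walks of length two and four therefore contribute to $\tau\log(1+R)$.

For the bond $(n,n+1)$ put $t=j^2/(w_nw_{n+1})$, and let $t'$ be the same quantity on the next bond. Counting the walks gives
$$\tau\log(\hat GP)=-\langle t\rangle-\tfrac12\langle t^2\rangle-\langle tt'\rangle .$$
With $\zeta=e^{ix}$,
$$\frac1{w_nw_{n+1}}=\zeta^2(1+p_1\zeta+p_2\zeta^2+\cdots),\qquad p_2=E^2+2(E^2-1)\cos2\gamma .$$
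The coefficients of $\zeta^{-2}$ and $\zeta^{-4}$ in $j^2$ are $b_2=\chi/4-q\chi^2/4$ and $b_4=q\chi^2/16$. Passing to the next bond multiplies $\zeta$ by $e^{2i\gamma}$. Thus, through order $\chi^2$,
$$\langle t\rangle=b_2+b_4p_2,\qquad \langle t^2\rangle=b_2^2+2b_4,\qquad \langle tt'\rangle=b_2^2+2b_4\cos4\gamma .$$
Subtracting (21), we find
$$\ell=-\frac{q\chi^2}{16}\,(p_2+2\cos4\gamma)+O(\chi^3)=-\frac{q\chi^2}{16}\,\frac{s_3}{s_1}\,(E^2-4s_1^2)+O(\chi^3).$$

For the square wave, $\overline{F^2}=\pi^2/12$ and $\overline{F^4}=\pi^4/80$. Hence $q=2/5$ and, at $\Lambda=1$, $\chi=s_1^2(\epsilon T)^2/3$. Substitution in (20) proves (4). ∎

The estimates also hold on a complex neighbourhood of $\mathcal J$. The zeros of $\ell$ therefore converge to those of the parabola, which gives (5). Both regions contain spectrum, because every point of $\Sigma$ is within $\delta$ of the spectrum of $\mathbb K$.

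### 2. Model II

Let $I=i(S-S^{-1})$. The kinetic term in (6) is
$$K\cos(\Delta\sin\omega t)+I\sin(\Delta\sin\omega t).$$
The function $\ell$ is analytic in $(\Delta,\Lambda)$ and even in $\Delta$. Equations (13) and (17) give (7), with
$$4c(E,\omega)=1+\sum_\pm\varphi\big(I(P_*\pm\omega)^{-1}I\big). \tag{22}$$

*The recursion.* Set $E=0$. For large $\omega$,
$$4c=1-2\sum_{n\ge0}\omega^{-2n-2}\,\varphi(IH_*^{2n+1}I). \tag{23}$$
Write $H_*=\alpha+\alpha^\dagger$ with $\alpha=W_{0,1}+W_{-1,0}$, and put $e_r=W_{r,r}$. The multiplication rule gives
$$\alpha e_r=e^{-2i\gamma r}e_r\alpha,\qquad \alpha^\dagger e_r=e^{2i\gamma r}e_r\alpha^\dagger,$$
$$\alpha\alpha^\dagger=2+e^{-i\gamma}e_1+e^{i\gamma}e_{-1},\qquad \alpha^\dagger\alpha=2+e^{i\gamma}e_1+e^{-i\gamma}e_{-1}.$$
By (18) we may calculate modulo terms of the form $BH_*$. Denote this equivalence by $\equiv$, so that $B\alpha^\dagger\equiv-B\alpha$. Then
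$$H_*e_r\equiv-2is_{2r}e_r\alpha,\qquad H_*e_r\alpha\equiv2i\,(2s_{2r}e_r+s_{2r+1}e_{r+1}+s_{2r-1}e_{r-1}).$$
On the elements $o_r=e_r-e_{-r}$, with $o_0=0$, the operator $H_*^2$ consequently acts as the tridiagonal matrix
$$\mathsf M o_r=4s_{2r}\,(2s_{2r}o_r+s_{2r+1}o_{r+1}+s_{2r-1}o_{r-1}). \tag{24}$$

Put $I_1=i(\alpha-\alpha^\dagger)$. Then $I_1\equiv2i\alpha$ and $H_*I_1\equiv-4s_1o_1$. Also $2I=I_1-\mathcal CI_1$ and $\mathcal CI=-I$. By (19),
$$\varphi(IH_*^{2n+1}I)=\operatorname{Re}\varphi(IH_*^{2n+1}I_1)=-4s_1\operatorname{Re}\varphi(I\,\mathsf M^no_1).$$
Only the extreme coefficients of $G$ and $\hat G$ contribute to $\varphi(Io_r)$. They give
$$\varphi(Io_r)=i(-1)^r(e^{-i\gamma r}-e^{i\gamma r})=2(-1)^rs_r .$$
Define
$$x_r=-\tfrac12\,\varphi\big(I(\omega^2-\mathsf M)^{-1}o_r\big).$$
Summing (23) gives (8), and (24) gives (9).

To determine where these formulas hold, use
$$|s_{2r+1}|+|s_{2r-1}|=2\max\big(|s_{2r}\cos\gamma|,\ |s_1\cos2r\gamma|\big).$$
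It follows that $\mathsf M$ has norm at most $N$ on $\ell^1$. For $\omega^2>N$, Eq. (9) therefore has a unique bounded solution, and
$$|x_r|\le(\omega^2-N)^{-1}. \tag{25}$$
Moreover, $KV+VK=2\cos\gamma\sum_{\pm,\pm}W_{\pm1,\pm1}$ gives $\|H_*\|^2\le8+8|\cos\gamma|\le N$. Thus $\{0\}$ is nonresonant for $\omega^2>N$, and (8) extends to this whole range by analyticity.

*Signs for the golden mean.* Here $N<10.9$. To four decimals,
$$s_1=0.9320,\quad s_2=-0.6755,\quad s_3=-0.4425,\quad s_4=0.9962,\quad s_5=-0.2795 .$$
With $z=\omega^2$, the first two rows of (9) give
$$4c=1-\frac{16s_1^2+64s_1s_2s_3\,x_2}{z-8s_2^2},\qquad x_2=\frac{-s_2+4s_4(s_3x_1+s_5x_3)}{z-8s_4^2}.$$
The constants satisfy
$$13.898<16s_1^2<13.9,\qquad 0<64s_1s_2s_3<17.83,\qquad 3.65<8s_2^2<3.66,$$
$$8s_4^2<7.94,\qquad 4s_4(|s_3|+|s_5|)<2.877 .$$
Applying (25) to $x_1$ and $x_3$ gives the following bounds.

| Range of $z$ | Bound on $x_2$ | Bound on $4c$ |
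|---|---|---|
| $13.69\le z\le15.2$ | $x_2>-0.063$ | $4c<1-12.77/11.55<-0.10$ |
| $15.2\le z\le16.81$ | $x_2>0$ | $4c<1-13.898/13.16<-0.056$ |
| $z\ge20.25$ | $x_2<0.08$ | $4c>1-15.33/16.59>0.07$ |

The first two rows give $c(0,\omega)<-0.014$ for $3.7\le\omega\le4.1$. With (7) and Theorem 1, this proves (a). The third row proves (c).

*Coexistence.* Put $I_0=S-S^{-1}$. By (18), the coefficient of $\omega^{-4}$ in (22) is
$$-2\,\varphi\big([H_*,I_0]\,[H_*,[H_*,I_0]]\big).$$
With sums over $a,m=\pm1$,
$$[H_*,I_0]=2is_1\sum aW_{a,m},\qquad [H_*,[H_*,I_0]]=-4s_1^2\Big(\sum m\,(W_{2a,m}-W_{a,2m})-2I_0\Big).$$
The product contains only indices of modulus at most three whose sum is odd. Among the corresponding coefficients of $G$, only $g_{0,3}=E^2+2\cos2\gamma-1$ depends on $E$.

In the product, $W_{0,-3}$ has coefficient $-16s_1^3s_3$ and $W_{-3,0}$ has coefficient $16s_1^3s_3$. The $\omega^{-2}$ term of (22) involves only extreme coefficients and is independent of $E$. Hence
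$$\partial_E^2c(0,\omega)=32s_1^3s_3\,\omega^{-4}+O(\omega^{-6}).$$
This function is analytic for $\omega^2>N$ and is not identically zero. It therefore has finitely many zeros in $[3.7,4.1]$.

At any other frequency in that interval, $c(\cdot,\omega)$ is nonconstant near $0$. By (F1), there is $E_1\in\Sigma$ near $0$ with $c(E_1,\omega)\neq c(0,\omega)$ and both values negative. Choose $\xi$ strictly between $-2c(0,\omega)$ and $-2c(E_1,\omega)$.

For small $\Delta$, Eq. (7) gives opposite signs of $\ell$ on fixed neighbourhoods of $0$ and $E_1$. Both neighbourhoods contain spectrum. This proves (b).

*Re-entrance.* Formula (22) at $E=0$ also makes sense for $\beta=1/3$ and $2/3$. There the transfer matrix over one period has trace $\pm2\cos6\pi\theta$, so (11) holds. The union of the spectra over $\theta$ is
$$\{E:|E^3-6E|\le4\}=[-1-\sqrt3,-2]\cup[1-\sqrt3,\sqrt3-1]\cup[2,1+\sqrt3].$$
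Since $s_3=0$, Eq. (24) gives $\mathsf Mo_1=6o_1$. Analytic continuation through nonreal $\omega$ yields, throughout the resolvent set,
$$4c(0,\omega)=\frac{\omega^2-18}{\omega^2-6}.$$
Its signs at $\omega=1.7,\ 3.5,\ 5$ are $+,-,+$. At these frequencies every nonzero multiple of $\omega$ avoids the spectrum.

The spectrum is continuous in $\beta$ [18], so nonresonance persists for nearby $\beta$. The resolvent coefficients in (22) are continuous in $\beta$, by polynomial approximation, and decay exponentially at a locally uniform rate. The coefficients of $G$ are continuous as well. For any fixed $\eta$, the bound (11) persists near these rationals, by submultiplicativity of transfer matrices.

Dominated convergence shows that $c(0,\omega)$ is continuous in $\beta$ at $1/3$ and $2/3$. The three signs therefore persist, which proves (d). ∎
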